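# Diameters of parallel and series connections: short proofs by cutting a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parallel-connection polyhedron is a product cut by a halfspace, and a series-connection polyhedron is a product cut by a hyperplane. This gives short proofs of the three diameter theorems of Borgwardt, Grewe and Lee, with no basis counting and no simplicity or rank assumptions. Their parallel-connection theorem needs a tacit hypothesis on unbounded edges. We show that it is false without that hypothesis, and give a linear bound that always holds. The same viewpoint improves the known quadratic bounds for series connections and 2-sums to $O(n^{3/2})$.

## 1. Known and new results

All polyhedra are pointed. Edges may be unbounded, but walks and diameters use only bounded edges. For a matrix $M$, let $d(M)$ be the largest diameter of an *$M$-polyhedron* $\{z\ge0: Mz=r\}$, over all right-hand sides $r$. As in [1], put

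$$\bar A=\begin{bmatrix}A&0\\a&1\end{bmatrix},\qquad \bar B=\begin{bmatrix}1&b\\0&B\end{bmatrix},$$

$$X=\{x\ge0:Ax=c_A\},\qquad Y=\{y\ge0:By=c_B\},$$

$$Q=\{(x,s):x\in X,\ s=c_a-ax\ge0\},\qquad R=\{(s,y):y\in Y,\ s=c_b-by\ge0\}.$$

With $c=c_a+c_b$, the parallel and series connections are

$$\mathcal P=\{(x,s,y):x\in X,\ y\in Y,\ s=c-ax-by\ge0\},$$

$$\mathcal S=\{(x,s,y):(x,s)\in Q,\ (s,y)\in R\}.$$

We assume that the connection under discussion is nonempty, and abbreviate

$$\alpha=d(\bar A),\quad \beta=d(\bar B),\quad \alpha_0=d\left(\begin{bmatrix}A\\a\end{bmatrix}\right),\quad \beta_0=d\left(\begin{bmatrix}b\\B\end{bmatrix}\right).$$

Call $s$ the *height*. When $s$ is bounded on $R$, let $\delta$ be any number such that every vertex $q$ of $R$ has two walks of length at most $\delta$: one to a highest vertex, never going below $q$, and one to a lowest vertex, never going above $q$. The "$s$-bounded diameter" $d_b(\bar B)$ of [1] is such a number.

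### Previous results

Borgwardt, Grewe and Lee [1, Theorems 1–3] state three bounds.

- **(P)** $\operatorname{diam}\mathcal P\le\alpha+\beta+2$.
- **(S1)** Suppose $Q,R$ are integral and $\bar A,\bar B$ have $m_1,m_2$ rows. Let $s_{\min},s_{\max}$ be the extreme heights in $\mathcal S$. Then vertices $u,v$ of $\mathcal S$ have distance at most $m_1+m_2+s(u)+s(v)-2s_{\min}$. If $s_{\max}<\infty$, then $\operatorname{diam}\mathcal S\le m_1+m_2+s_{\max}-s_{\min}$.
- **(S2)** If $\min_R s\le\min_Q s$ and $\delta=d_b(\bar B)$, then
$$\operatorname{diam}\mathcal S\le\max\{\alpha(\delta+1)+d(B)+2\beta,\ (\alpha-1)(\delta+1)+\alpha+3\beta+2\}.$$

Both series bounds use the standing assumption of [1, §1.2 and §3] that, for all right-hand sides, the walks meeting the bounds $\alpha,\beta$ can be taken non-revisiting.

These are the only proofs I know. They perturb to simple polyhedra, classify bases by how they split between $x,s,y$, and determine which pivots lift. A later paper [2] by the same authors proves a quadratic bound for 2-sums that does not involve $\delta$.

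The proof of (P) asserts that a vertex where $s$ is nonbasic is adjacent to one where $s$ is basic. This presupposes:

> $(*)$ No unbounded edge of $\mathcal P$ starts in the hyperplane $s=0$ and leaves it.

Condition $(*)$ holds whenever $s$ is bounded on $\mathcal P$, in particular when $Q$ and $R$ are nonempty polytopes.

### What is new

Sections 2–4 derive all three bounds from one elementary lemma. The walks follow the general routes chosen in [1]. The simplification is that they now lie in evident faces of a cut product, so the classification of bases and the lifting criteria are not needed.

- Theorem 1 proves (P) under $(*)$. It allows any number of factors, with the same constant $2$.
- Theorem 2 implies (S1). It needs only the heights of vertices to be integral.
- Theorem 3 implies (S2). It drops the "$+2$" and the condition on minimal heights.

Sections 5 and 6 are supplements and are not used in those proofs. Section 5 shows that **(P) is false if $(*)$ is omitted**, and gives an unconditional replacement. Section 6 proves the subquadratic bound.

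## 2. Cutting a polyhedron

The faces of a product are the products of faces. Hence each edge of a product is an edge of one factor times vertices of the others, and diameters add under products.

**Lemma.** *Let $K$ be a polyhedron.*

*(a) If $F$ is a face of $K$ and $L$ is an intersection of finitely many closed halfspaces, then $F\cap L$ is a face of $K\cap L$.*

*(b) Let $L$ be a hyperplane $H$, or a closed halfspace bounded by $H$. Every vertex of $K\cap L$ is a vertex of $K$, or a point where $H$ crosses the interior of an edge of $K$ transversally.*

*Proof.* (a) A valid inequality that defines $F$ also defines $F\cap L$.

(b) Let $F$ be the face of $K$ whose relative interior contains the vertex $v$. Outside the two listed cases, $F\cap L$ contains a short segment with midpoint $v$, which is impossible. ∎

## 3. The parallel connection

**Theorem 1.** *Let $f_i$ be a linear function on a polyhedron $X_i$, for $1\le i\le k$. Suppose that $X_i\cap\{f_i\le t\}$ has diameter at most $\alpha_i$ for every $t$. Put*

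$$K=X_1\times\dots\times X_k,\qquad f(x)=\sum_i f_i(x_i),\qquad P=K\cap\{f\le c\}.$$

*If no unbounded edge of $P$ starts in the hyperplane $f=c$ and leaves it, then*

$$\operatorname{diam}P\le\alpha_1+\dots+\alpha_k+2.$$

*Proof.* Call a vertex of $K$ that lies in $P$ a *corner*. By the Lemma, any other vertex of $P$ lies on an edge of $K$ crossing $f=c$, and the part of that edge in $P$ is an edge of $P$. By hypothesis this part is bounded, so it ends in a corner. Thus every vertex is within one step of a corner.

Given corners $x,x'$, replace $x_i$ by $x_i'$ one index at a time, **first making the replacements that decrease $f$**. The value of $f$ falls from $f(x)\le c$ and then rises to $f(x')\le c$, so every intermediate point is a corner. The replacement at index $i$ takes place in the face of $P$ obtained by fixing all other components. That face is a copy of some $X_i\cap\{f_i\le t\}$, so the replacement takes at most $\alpha_i$ steps. ∎

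Eliminating $s$ identifies $\mathcal P$ with $(X\times Y)\cap\{ax+by\le c\}$. It also identifies $X\cap\{ax\le t\}$ and $Y\cap\{by\le t\}$ with $\bar A$- and $\bar B$-polyhedra. So the case $k=2$ is (P) under $(*)$.

## 4. The series connection

Write

$$\mathcal S=\{(p,q)\in Q\times R: s(p)=s(q)\},$$

and say that $(p,q)$ lies *over* $p$. For a closed interval $J$, the *slab* $R_J$ is $R\cap\{s\in J\}$. The *slice* $R_t$ is $R\cap\{s=t\}$. We use the same notation for $Q$.

Translating $s$ changes only the right-hand side. Hence, for every $t$,

$$\operatorname{diam}Q_{[t,\infty)}\le\alpha,\quad \operatorname{diam}Q_t\le\alpha_0,\quad \operatorname{diam}R_{[t,\infty)}\le\beta,\quad \operatorname{diam}R_t\le\beta_0. \tag{1}$$

The Lemma, applied to $Q\times R$, gives two facts.

- **Vertices.** If $(p,q)$ is a vertex of $\mathcal S$ and $p$ is not a vertex of $Q$, then $q$ is a vertex of $R$ and $p$ is interior to a non-horizontal edge of $Q$.
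- **Faces.** The points over a face $F$ of $Q$ form a face $\mathcal S(F)$ of $\mathcal S$. For a vertex $p$, it is a copy of $R_{s(p)}$. For a non-horizontal edge $e$, the map $(p,q)\mapsto q$ identifies $\mathcal S(e)$ with the slab $R_{s(e)}$. For a horizontal edge $e$ at height $t$, we have $\mathcal S(e)=e\times R_t$.

**Theorem 2.** *Suppose all vertices of $Q$ and $R$ have integer heights. Then vertices $u,v$ of $\mathcal S$ satisfy*

$$\operatorname{dist}(u,v)\le\alpha_0+\beta_0+s(u)+s(v)-2s_{\min}.$$

*If $s_{\max}<\infty$, then $\operatorname{diam}\mathcal S\le\alpha_0+\beta_0+s_{\max}-s_{\min}$.*

*Proof.* Each vertex of $\mathcal S$ has the height of a vertex of $Q$ or $R$, which is an integer. So descending walks from $u$ and $v$ reach the bottom face within $s(u)-s_{\min}$ and $s(v)-s_{\min}$ steps. That face is $Q_{s_{\min}}\times R_{s_{\min}}$, of diameter at most $\alpha_0+\beta_0$. For the second claim, average this bound with the corresponding bound through the top face. ∎

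**Theorem 3.** *If $s$ is bounded on $R$, then*

$$\operatorname{diam}\mathcal S\le2\beta+\max\{\alpha(\delta+1)+\beta_0,\ (\alpha-1)(\delta+1)+\alpha_0+\beta\}.$$

*Proof.* Let $s(R)=[T_0,T]$. Replace $Q$ by $Q_{[T_0,\infty)}$, which affects neither $\mathcal S$ nor (1). We use two moves. Both rely on Lemma (a): an edge shortened by the boundary of a slab is an edge of that slab.

**Move 1.** *From any vertex $(p,q)$ of $\mathcal S$, at most $\beta$ steps lead to a vertex over a vertex of $Q$.*

We may assume that $q$ is a vertex of $R$ and that $p$ is interior to a non-horizontal edge $e$. Let $t$ be the height of the lower end of $e$. Walk in $R_{[t,\infty)}$ from $q$ to a lowest vertex, stopping early if the height of the upper end of $e$ is reached. This is a walk in $R_{s(e)}\cong\mathcal S(e)$, and it ends over an endpoint of $e$.

**Move 2.** *Let $e=[p,p']$ be an edge of $Q$. From any vertex $(p,q)$ of $\mathcal S$, at most $\delta+1$ steps lead to a vertex over $p'$ if $s(p')\le T$, and to a vertex of height $T$ otherwise.*

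If $e$ is horizontal, one step suffices. Suppose $e$ rises. By Lemma (b), $q$ is a vertex of $R$ or lies on a non-horizontal edge of $R$. In the latter case, follow that edge up to a vertex. Then take the walk to the top of $R$ given by $\delta$. Stop as soon as height $\min\{s(p'),T\}$ is reached. This route stays in $R_{s(e)}\cong\mathcal S(e)$. If $e$ falls, go down in the same way, using $s(p')\ge T_0$.

Now place a walker at each of two vertices $u,v$ of $\mathcal S$. After Move 1, which costs at most $2\beta$ in total, they lie over the two ends of a walk $p_0,\dots,p_k$ in $Q$ with $k\le\alpha$.

*Case 1: every $p_i$ has height at most $T$.* The first walker makes Move 2 along all $k$ edges. It then joins the second walker inside $\mathcal S(p_k)$ in at most $\beta_0$ steps.

*Case 2: some $p_i$ is higher than $T$.* Let $i\le j$ be the first and last such indices, and put $e=[p_j,p_{j+1}]$. With $i$ uses of Move 2, the first walker reaches the top face $Q_T\times R_T$. With $k-j-1$ uses, the second walker gets over $p_{j+1}$. This is at most $\alpha-1$ uses in all.

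The edge $e$ meets height $T$ in a vertex of $Q_T$, and the first walker gets over that point in at most $\alpha_0$ steps. Both walkers are now in $\mathcal S(e)\cong R_{[s(p_{j+1}),\infty)}$, which has diameter at most $\beta$. ∎

### Comparison with the statements in [1]

**The non-revisiting assumption.** A non-revisiting walk between two vertices of the face $s=0$ stays in that face. In a simple $\bar A$-polyhedron it has at most $m_1$ steps, since each step enters a new facet [3].

A small generic relaxation of the nonnegativity constraints does not decrease the diameter [4]. So $\alpha_0$ is attained at a right-hand side for which the $\bar A$-polyhedron is simple, and likewise for $\beta_0$. The assumption of [1] therefore gives

$$\alpha_0\le\min\{\alpha,m_1\},\qquad \beta_0\le\min\{\beta,m_2\}.$$

With these inequalities, Theorem 2 gives (S1).

**The term $d(B)$.** In the proof of (S2) in [1], $d(B)$ stands for the diameter of the face $s=0$, which is our $\beta_0$. So Theorem 3 gives (S2).

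The bound also follows if $d(B)$ is read literally. Choose the walks in Move 1 as short as possible within $\mathcal S(e)$. Only Case 1 needs checking, and only if $v=(p,q)$ needs Move 1, along an edge $e$ say.

- If $e$ rises above $T$, then $\mathcal S(e)\cong R_{[t,\infty)}$ contains both that move and the final walk. Together they can be replaced by at most $\beta$ steps.
- Otherwise, view $R$ as $Y\cap\{s\ge0\}$. Since $s(q)>0$, the point $q$ is a vertex of $Y$. A shortest walk in $Y$ from $q$ to a highest vertex reaches an end of the slab within $d(B)$ steps, so this Move 1 costs at most $d(B)$.

In both situations the total is at most $\alpha(\delta+1)+d(B)+2\beta$.

## 5. Parallel connections without $(*)$

**Proposition 4.** *The bound (P) fails for unbounded polyhedra, by an arbitrarily large amount.*

*Proof.* Take

$$Y=\{y\in\mathbb R^N_{\ge0}: y_{i-1}-2y_i+y_{i+1}=2\ \text{ for } 1<i<N\},\qquad b=(1,\dots,1).$$

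The equations say that $y_i=i^2+\lambda i+\mu$ for some $\lambda,\mu$. So $Y$ is an unbounded polygon, with vertices $y_i=(i-j)(i-j-1)$ for $j=1,\dots,N-1$. Its graph is a path of length $N-2$.

Every $\bar B$-polyhedron is bounded, has dimension at most $2$, and has at most $N+1$ edges. Hence $\beta\le\lfloor(N+1)/2\rfloor$.

Take $\bar A=(-1\ \ {-1}\ \ 1)$. Every $\bar A$-polyhedron has at most two vertices, and $\alpha=1$. With $c=-1$,

$$\mathcal P=\{(x_1,x_2,s,y)\ge0: y\in Y,\ x_1+x_2-s=1+by\}.$$

Dividing $(x_1,x_2,s)$ by $1+by>0$ is a support-preserving bijection from $\mathcal P$ onto

$$\{(x_1,x_2,s)\ge0:x_1+x_2-s=1\}\times Y.$$

The nonempty faces of a standard-form polyhedron correspond to the supports of its points, ordered by inclusion. So these two polyhedra have the same graph, and

$$\operatorname{diam}\mathcal P=N-1,\qquad\text{whereas}\qquad \alpha+\beta+2\le\lfloor(N+1)/2\rfloor+3.$$

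For $N=10$ the diameter is $9$ and the claimed bound is at most $8$. The gap grows with $N$. ∎

Degeneracy plays no role in this example. For large $c_b$ and $c_a=-1-c_b$, the polyhedra $Q,R,\mathcal P$ are nonempty, simple and irredundantly described. If $A$ is required to have a row, multiply $X$ by a segment, which adds $1$ to both sides.

A linear bound holds in general once $d(A)$ and $d(B)$ may appear in it.

**Proposition 5.** *Every parallel connection satisfies*

$$\operatorname{diam}\mathcal P\le\max\{\alpha,2d(A)\}+\max\{\beta,2d(B)\}+2.$$

*Proof.* View $\mathcal P$ inside $X\times Y$, and let $u,v$ be vertices. If both are within one step of a corner, the proof of Theorem 1 applies. So by symmetry assume $u=(x,y)$, where $y$ is a vertex of $Y$ and $x$ lies on an unbounded edge $e$ of $X$ along which $ax\to-\infty$.

For each vertex $z$ of $Y$, the face $\mathcal P\cap(e\times\{z\})$ is a ray. Call its apex $u_z$, so that $u=u_y$. For adjacent $z,z'$, the face $\mathcal P\cap(e\times[z,z'])$ is an unbounded polygon with at most four edges, hence at most three vertices. Therefore $\operatorname{dist}(u,u_z)\le2d(B)$ for every $z$.

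If $v$ is within one step of some face $\mathcal P\cap(X\times\{z\})$, then $\operatorname{dist}(u,v)\le2d(B)+\alpha+1$.

Otherwise $v=(x',y')$, where $x'$ is a vertex of $X$ and $y'$ lies on an unbounded edge $e'$ of $Y$ along which $by\to-\infty$. The face $\mathcal P\cap(e\times e')$ is an unbounded polygon with at most three edges, hence at most two vertices. It is within $2d(B)$ steps of $u$ and, symmetrically, within $2d(A)$ steps of $v$. So $\operatorname{dist}(u,v)\le2d(A)+2d(B)+1$. ∎

## 6. A subquadratic bound

We use the classical **mountain-climbing theorem** [5, 6]. If $\varphi,\psi:[0,1]\to[0,1]$ are continuous and piecewise linear, and both fix $0$ and $1$, then the set $\{(\lambda,\mu):\varphi(\lambda)=\psi(\mu)\}$ contains a path from $(0,0)$ to $(1,1)$. Constant pieces are harmless, because one climber can wait while the other crosses them.

**Theorem 6.** *Let $Q,R$ be any polyhedra with affine height functions $s$. Suppose that $Q$, $R$ and all their slices have diameter at most $n$, where $n\ge1$. Then*

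$$\mathcal S=\{(p,q)\in Q\times R:s(p)=s(q)\}$$

*has diameter $O(n^{3/2})$.*

For the series connection, take $n=\max\{1,\alpha,\beta,\alpha_0,\beta_0\}$. For the 2-sum $(X\times Y)\cap\{ax+by=c\}$, use the heights $ax$ and $c-by$, and take $n=\max\{1,d(A),d(B),\alpha_0,\beta_0\}$. In terms of this $n$, the bound of [2, Theorem 1] is $2n^2+O(n)$.

*Proof.* Any two points of the 1-skeleton of $Q$, including its unbounded edges, are joined by an arc in that skeleton with at most $n+1$ vertices and $n+2$ whole or partial edges. The same holds for $R$.

*Slabs have diameter at most $3n+2$.* Join two vertices of a slab by such an arc. Replace the part between its first and last visits to the top level by a walk in the top slice. Then do the same at the bottom. (This shortcut is the "jump" of [2].) It follows that the face of $\mathcal S$ over any vertex or edge of $Q$, or of $R$, has diameter at most $3n+2$.

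Call a nonempty face $\mathcal S\cap(e\times f)$ a *cell* if $e,f$ are faces of $Q,R$ of dimension at most $1$. Every vertex of $\mathcal S$ lies in a cell. A cell equals $e\times f$ or has dimension at most $1$, so its diameter is at most $2$.

*If two cells meet a common level, their vertices are within $6n+4$ steps of each other.* Indeed, if the cells come from $(e,f)$ and $(e',f')$, then $(e,f')$ also gives a cell. Walk to that cell inside the face over $e$, and leave it inside the face over $f'$.

Now take vertices $u=(p,q)$ and $v=(p',q')$. By the last paragraph we may assume $s(u)<s(v)$. Choose arcs as above from $p$ to $p'$ and from $q$ to $q'$, and put $r=\lceil\sqrt n\,\rceil$. Sort the at most $2n+2$ vertices of these arcs by height, and cut $[s(u),s(v)]$ at every $r$-th height. This gives $\ell\le(2n+2)/r+1$ intervals, each with fewer than $r$ of the vertices at heights in its interior.

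Fix one such interval $J$. On each arc, take the part from its last visit to the bottom of $J$ until its next visit to the top. This part stays in the slab and uses at most $r$ edges.

By mountain climbing, a continuous path in $\mathcal S$ crosses $J$ and is covered by at most $r^2$ cells. Cells are closed, so there is a chain of at most $r^2$ cells from the bottom of $J$ to the top in which consecutive cells intersect. Intersecting faces share a vertex, so the chain can be traversed in at most $2r^2$ steps.

Finally, link $u$, the successive chains, and $v$ at their common levels. This gives

$$\operatorname{dist}(u,v)\le2r^2\ell+(\ell+1)(6n+4)=O(n^{3/2}).\qquad∎$$
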